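\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Automatic linearity without semisimplicity or duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg showed that a connected, semisimple, rigid 2-category with finitely
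many simple 1-morphisms is linear and finite-dimensional over some field. We
show that neither semisimplicity nor duals are needed. Suppose that an abelian
monoidal category has a right exact tensor product, a flat noetherian
generator, and no non-trivial tensor ideal closed under subquotients. Then it
is the module category of a finite-dimensional algebra over a field, and its
tensor product is bilinear. The same holds for 2-categories. In the rigid case,
semisimplicity can be replaced by a bound on Loewy length, and we give sharp
bounds for the inseparable extensions that remain over the separable closure.

In place of Galois theory, we use Jacobson density to prove a finiteness
theorem for artinian rings linked by bimodules.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Our background references are the book of Etingof, Gelaki, Nikshych, and Ostrik
\cite{EGNO} and an article of Kuperberg \cite{Kup}. The usual definition of a
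finite tensor category starts from a ground field. Kuperberg found that in the
semisimple case the field comes for free. His theorem says that a connected,
semisimple, rigid 2-category with finitely many simple 1-morphisms is linear
over some field $k$, with finite-dimensional $\Hom$ spaces. Over the separable
closure $k_s$, every simple 1-morphism then has endomorphism ring $k_s$,
provided that no inseparable extension occurs. The proviso was removed by Kong
and Zheng \cite[\S5]{KZ}; see also \cite[Theorem 5.4.1]{CEOP}. These later
articles assume linearity from the outset, as does recent work on finite
categories that are not rigid \cite{DS}. We know of no earlier version of the
linearity theorem itself for non-semisimple categories.

Here we remove both semisimplicity and rigidity from that theorem. We call a
2-category $\cC$ \emph{abelian} if each category $\cC_{AB}$ of 1-morphisms is
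abelian, and the composition $\ot$ is additive and right exact in each variable.
A 1-morphism $V$ is \emph{flat} if $V \ot -$ and $- \ot V$ are exact. A
\emph{generator} of $\cC_{AB}$ is an object $G$ such that every object is a
quotient of a finite direct sum $G^n$. We call $\cC$ \emph{irreducible} if, for
every non-zero 1-morphism $V$, each 1-identity $I_A$ is a subquotient of some
$U \ot V \ot W$. For rigid 2-categories with simple 1-identities, this is the
same as being connected. Finally, $\cC$ is \emph{finite over} a field $k$ if it
is $k$-linear, with bilinear composition, and each $\cC_{AB}$ is $k$-linearly
equivalent to the category of finite-dimensional modules over a
finite-dimensional $k$-algebra.

\begin{theorem}
\label{th:main}
Let $\cC$ be an irreducible abelian 2-category. Suppose that each $\cC_{AB}$ has
a flat generator, and that one of these generators is noetherian or artinian.
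Then the scalars of $\cC$ form a field $k$, and $\cC$ is finite over $k$.
\end{theorem}

The ring of \emph{scalars} is the universal commutative ring over which $\cC$ is
linear; it is described in Section~\ref{s:flat}. The theorem does not require
exact composition, semisimple 1-identities, or finitely many objects. We will
see that it becomes false if we drop irreducibility, flatness, the chain
condition, or the existence of generators.

When duals exist, generators can be traded for a hypothesis closer to
Kuperberg's. An abelian category has \emph{bounded Loewy length} if, for some
fixed $N$, every object has an $N$-step filtration whose factors are finite sums
of simple objects. Semisimplicity is the case $N = 1$. An object $G$ is a
\emph{subgenerator} if every object is a subquotient of some $G^n$, and it is
\emph{universal} if every object is a subquotient of $G$ itself.

\begin{theorem}
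\label{th:rigid}
Let $\cC$ be a connected, rigid, abelian 2-category with simple 1-identities,
and let $A$ be one of its objects. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cC$ is finite over its field of scalars.
\item[(b)] $\cC_{AA}$ has bounded Loewy length and finitely many isomorphism
classes of simple objects.
\item[(c)] $\cC_{AA}$ has a subgenerator but no universal object.
\end{enumerate}
\end{theorem}

Without semisimplicity, inseparable extensions do occur. They are controlled by
the number $d_A$, the Frobenius--Perron dimension of the projective cover of
$I_A$.

\begin{theorem}
\label{th:split}
Suppose that $\cC$ satisfies the conditions of Theorem~\ref{th:rigid}, and let
$k$ be its field of scalars. Then $k_s \ot \cC$ unfolds to a connected, rigid
2-category which is finite over $k_s$ and has simple 1-identities. If
$V \in k_s \ot \cC_{AB}$ is simple, then $\End(V)$ is a field and
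\[ [\End(V):k_s] \le d_A d_B. \]
The bound improves to $d_A$ if $V$ is a summand of $I_A$. If the characteristic
of $k$ is zero or exceeds $\max(d_A,d_B)$, then $\End(V) = k_s$.
\end{theorem}

(Unfolding, as in \cite{Kup}, replaces each object by one object for each simple
summand of its 1-identity.) Both bounds are sharp, and so is the condition on
the characteristic. If $\cC$ is semisimple, then every $d_A$ is $1$, and we
recover Kuperberg's theorem without its proviso.

Two categories of bimodules illustrate the scope of Theorem~\ref{th:main}. Let
$T = \C[\epsilon]/(\epsilon^2)$, viewed as a real algebra, and let $\cA$ be the
category of finite-dimensional $T$-bimodules with the product $\ot_T$. It is
neither semisimple nor rigid, its tensor product is not exact, and
$\End(I) = T$ is not a field. But $G = T \ot_\R T$ is a flat generator, and
$G \ot V \ot G$ is a non-zero sum of copies of $G$ whenever $V \ne 0$. So the
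theorem applies, and the field that it finds is $\R$.

On the other hand, for a field $K$, let $\cB_K$ be the category of
$K$-bimodules that have a finite filtration with every factor isomorphic to $K$.
It is rigid, its objects have finite length, and $I = K$ is its only simple
object. For $K = \Q(x)$, it contains the bimodules $K[t]/(t^n)$ on which $f(x)$
acts by $f(x)$ on the left and by $f(x+t)$ on the right. Its field of scalars is
therefore $\Q$, over which $\End(I)$ is infinite-dimensional. Thus the word
``semisimple'' cannot just be deleted from Kuperberg's theorem. What $\cB_K$
lacks is a generator. In Section~\ref{s:deriv} we determine the fields
$\End(I)$ for which the word can be deleted.

\section{Flat generators}
\label{s:flat}

Our 2-categories are small, strict, and non-empty, and their 1-identities are
non-zero. A monoidal category is the case of one object. If $V \in \cC_{AB}$ and
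$W \in \cC_{BC}$, then $V \ot W \in \cC_{AC}$. The symbols $\Hom$ and $\End$
refer to 2-morphisms, and $[V:S]$ is a composition multiplicity. Modules are
right modules unless we say otherwise.

A \emph{scalar} of $\cC$ is a family of endomorphisms $c_V \in \End(V)$, natural
in the 1-morphism $V$, such that
\begin{equation}
\label{e:scalar}
c_{U \ot V \ot W} = 1_U \ot c_V \ot 1_W.
\end{equation}
Equivalently, it is a family of elements $c_A \in \End(I_A)$ such that
$c_A \ot 1_V = 1_V \ot c_B$ for all $V \in \cC_{AB}$. The scalars form a
commutative ring, and a $k$-linear structure on $\cC$ is a homomorphism from $k$
to this ring.

In the next three lemmas, $\cC$ satisfies the hypotheses of
Theorem~\ref{th:main}, and $G_{AB}$ denotes any flat generator of $\cC_{AB}$.

\begin{lemma}
\label{l:spread}
Every $\cC_{AB}$ is non-zero. If $V \in \cC_{BC}$ is non-zero, then
$G_{AB} \ot V \ot G_{CD}$ is a subgenerator of $\cC_{AD}$.
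\end{lemma}

\begin{proof}
The first claim holds because $I_A$ is a subquotient of some
$U \ot I_B \ot W$. For the second, choose $U$ and $W$ so that $I_A$ is a
subquotient of $U \ot V \ot W$. Since $G_{AD}$ is flat, it is a subquotient of
$U \ot V \ot (W \ot G_{AD})$. By right exactness, this product is a quotient of
some $G_{AB}^a \ot V \ot G_{CD}^b$.
\end{proof}

\begin{lemma}
\label{l:length}
Every 1-morphism has finite length.
\end{lemma}

\begin{proof}
Say that $\cC_{AD}$ has a noetherian or artinian generator $G$. By Zorn's lemma,
there is a Serre subcategory $\mathcal{S} \subset \cC_{AD}$ which is maximal
among those that omit $G$. In $\cC_{AD}/\mathcal{S}$, the object $G$ is non-zero
and satisfies the same chain condition, so it has a simple subquotient. Hence
the objects that have finite length in the quotient form a Serre subcategory
strictly larger than $\mathcal{S}$. It contains $G$, and so it is all of
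$\cC_{AD}$. Let $\rho(X)$ be the length of $X$ in the quotient.

By flatness, the function
\[ V \mapsto \rho(G_{AB} \ot V \ot G_{CD}) \]
is additive on short exact sequences in $\cC_{BC}$. By Lemma~\ref{l:spread}, its
value on each non-zero $V$ is a positive integer. It therefore bounds the length
of $V$.
\end{proof}

\begin{lemma}
\label{l:proj}
Each $\cC_{AB}$ has a flat projective generator $P_{AB}$. The ring
$\End(P_{AB})$ is right artinian, and $\Hom(P_{AB},-)$ is an equivalence from
$\cC_{AB}$ to the category of finitely generated modules over it.
\end{lemma}

\begin{proof}
Every simple object $S$ is a quotient of $G_{AB}$, so there are finitely many of
them. Consider the objects $Q$ that have a unique maximal subobject, with
quotient $S$. Each is a quotient of $G_{AB}$, so we can choose $Q$ of greatest
length. Given an epimorphism $Y \to Q$, let $Y' \subseteq Y$ be minimal among
the subobjects that map onto $Q$. Then $Y'$ also has a unique maximal subobject
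with quotient $S$, so $Y' \to Q$ is an isomorphism. Thus $Q$ is projective. It
is then a summand of $G_{AB}$, so it is flat. Let $P_{AB}$ be the sum of these
objects over all $S$. The last sentence of the lemma is standard for a
projective generator of finite length.
\end{proof}

The last ingredient is a form of the Eckmann--Hilton argument.

\begin{lemma}
\label{l:comm}
In any abelian 2-category, if $S$ is a quotient of $I_A$, then $\End(S)$ is
commutative.
\end{lemma}

\begin{proof}
Let $\pi:I_A \to S$ be the quotient map and $j:J \to I_A$ its kernel. Then
\[ (j \ot 1_S)(1_J \ot \pi) = \pi j = 0. \]
Since $1_J \ot \pi$ is an epimorphism, $j \ot 1_S = 0$. So its cokernel
$u = \pi \ot 1_S:S \to S \ot S$ is an isomorphism. Also $u = 1_S \ot \pi$,
because both maps compose with $\pi$ to give $\pi \ot \pi$. For $f \in \End(S)$
it follows that
\[ f \ot 1_S = ufu^{-1} = 1_S \ot f. \]
As $f \ot 1_S$ commutes with $1_S \ot g$, we obtain $fg = gf$.
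\end{proof}

The category $\cB_{\Q(x)}$ shows that Theorem~\ref{th:main} needs generators.
The following examples deal with the other hypotheses.

\begin{example}
The chain condition is needed. Let $K = \Q(x)$, and consider all countable
$K$-bimodules. They are flat, and a countably infinite sum of copies of
$K \ot_\Q K$ is a generator. The category is irreducible for the same reason as
$\cA$. But its field of scalars is $\Q$, while $\End(I) = K$.
\end{example}

\begin{example}
Irreducibility is needed, even in a semisimple category with a simple identity.
We borrow from \cite[\S3]{Kup} the two subfields $K_1 = \C(q^2)$ and
$K_2 = \C((q-1)^2)$ of index 2 in $L = \C(q)$, which meet in $\C$. Let $\cD$ be
the monoidal category of finite-dimensional $L$-bimodules on which $K_2$ is
central. It is semisimple, with simple objects $X = L$ and $X'$, and
$X' \ot X' \cong X$. Adjoin to $\cD$, as a direct summand, a new simple identity
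object $I$ with $\End(I) = K_1$. The field $K_1$ acts on both sides of each
object of $\cD$ through its inclusion in $L$. The resulting category has scalars
$K_1 \cap K_2 = \C$, so it is not finite over any field.
\end{example}

\begin{example}
Flatness is needed. Enlarge the previous category to an additive category
$\cD'$ by setting $\Hom(I,Y) = \Hom_{\cD}(X,Y)$ for $Y \in \cD$. For such a new
morphism $\phi$ and $c \in \End(I)$, put $c \ot \phi = \phi \ot c = \phi c$.
Declare the tensor product of $\phi$, in either order, with a morphism of $\cD$
or with another new morphism to be zero. This makes $\cD'$ monoidal. The tensor
product extends right exactly to the abelian category of finitely presented
additive presheaves on $\cD'$, which has the finite-length generator
$I \oplus X \oplus X'$. Its simple objects are $I$, $X'$, and $X/I^2$, and
\[ I \ot X \cong X' \ot X' \cong (X/I^2) \ot X \cong X \supset I. \]
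Every non-zero object has a simple quotient, so the category is irreducible. Its
field of scalars is still $\C$.
\end{example}

\section{Rigidity}
\label{s:rigid}

In this section we reduce Theorem~\ref{th:rigid} to Theorem~\ref{th:main}. Let
$\cC$ be a connected, rigid, abelian 2-category with simple 1-identities. Here
\emph{connected} means that any two objects are joined by a chain of non-zero
1-morphisms. Each $V \in \cC_{AB}$ has duals $V^*, {}^*V \in \cC_{BA}$, with
evaluation maps
\[ V^* \ot V \to I_B, \qquad V \ot {}^*V \to I_A \]
and natural isomorphisms
\[ \Hom(V^* \ot X,Y) \cong \Hom(X,V \ot Y), \qquad
   \Hom(X \ot V,Y) \cong \Hom(X,Y \ot V^*). \]
Composition with $V$ on either side has both adjoints. It is therefore exact, so
that every 1-morphism is flat. Since its right adjoint is exact too, it
preserves projective objects.

\begin{lemma}
\label{l:irred}
The 2-category $\cC$ is irreducible, and a composite of non-zero 1-morphisms is
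non-zero. If $\cC_{AA}$ has a generator, then so does every $\cC_{BC}$.
\end{lemma}

\begin{proof}
If $V \ne 0$, then its evaluation maps are non-zero, so they are epimorphisms.
Thus $W$ is a quotient of $V^* \ot V \ot W$, and $V \ot W \ne 0$ when
$W \ne 0$. By connectedness, every $\cC_{BC}$ is non-zero. Choose non-zero
1-morphisms $X \in \cC_{BA}$ and $Y \in \cC_{AC}$. If $V \in \cC_{BC}$ is
non-zero, then $I_A$ is a quotient of $(V \ot Y)^* \ot V \ot Y$, which proves
irreducibility. Also $V$ is a quotient of
$X \ot ({}^*X \ot V \ot Y^*) \ot Y$. So if $G$ generates $\cC_{AA}$, then
$X \ot G \ot Y$ generates $\cC_{BC}$.
\end{proof}

In the next two lemmas we work in $\cC_{AA}$ and write $I = I_A$.

\begin{lemma}
\label{l:universal}
A subgenerator $G$ has finite length, unless there is a universal object.
\end{lemma}

\begin{proof}
A short exact sequence $0 \to X \to V \to Y \to 0$ has a dual sequence
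$0 \to Y^* \to V^* \to X^* \to 0$. By exactness of $\ot$, the subobjects
$Y^* \ot V$ and $V^* \ot X$ of $V^* \ot V$ meet in $Y^* \ot X$. Their sum modulo
their intersection is
\[ (Y^* \ot Y) \oplus (X^* \ot X). \]
By induction, if $V$ has a filtration with $m$ non-zero factors, then $I^m$ is a
subquotient of $V^* \ot V$. So if $G$ has infinite length, every $G^m$ is a
subquotient of $G^* \ot G \ot G$, and this object is universal.
\end{proof}

The following lemma is a categorical counterpart of the theorem of
Andruskiewitsch and D\u{a}sc\u{a}lescu that a Hopf algebra with finite coradical
filtration is co-Frobenius \cite{AD}.

\begin{lemma}
\label{l:loewy}
If $\cC_{AA}$ has bounded Loewy length and finitely many simple objects, then it
has a generator.
\end{lemma}

\begin{proof}
Let $N$ be the greatest Loewy length of an object, and choose $X$ with
$Z = \rad^{N-1} X \ne 0$. An epimorphism $Y \to X$ restricts to an epimorphism
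$\rad^{N-1} Y \to Z$, which splits because its source is semisimple. So the
inclusion $j:Z \to X$ lifts along every epimorphism onto $X$. Let
$g:X^* \ot Z \to I$ be adjoint to $j$. It is non-zero, hence an epimorphism.

We claim that $g \ot 1_S$ lifts along every epimorphism $Y \to S$. Let
$Y' \to I$ be the pullback of $Y \ot S^* \to S \ot S^*$ along the coevaluation
$I \to S \ot S^*$. Then $j$ lifts along the epimorphism $X \ot Y' \to X$, so by
adjunction $g$ lifts to $Y'$. The resulting map $X^* \ot Z \to Y \ot S^*$ is
adjoint to the desired lift.

Now let $T$ be the sum of the simple objects, and put $G = X^* \ot Z \ot T$. For
any $Y$, the sum of the images of all maps $G \to Y$ surjects onto every simple
quotient of $Y$, by the claim. Since $Y$ has finite length, this sum is $Y$, and
finitely many of the maps suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}, given Theorem~\ref{th:main}]
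Clearly (a) implies (c). If (c) holds, then the subgenerator has finite length
by Lemma~\ref{l:universal}. It has every simple object as a composition factor,
and its Loewy length bounds that of every object, so (b) holds. If (b) holds,
then Lemmas \ref{l:irred} and \ref{l:loewy} supply the hypotheses of
Theorem~\ref{th:main}, which yields (a).
\end{proof}

\section{Ring theory}
\label{s:rings}

By Lemma~\ref{l:proj}, the 2-category in Theorem~\ref{th:main} gives us a family
of artinian rings, and the functors $U \ot - \ot W$ give us bimodules between
them. The next theorem produces a common ground field from such data.

\begin{theorem}
\label{th:rings}
Let $\{R_i\}$ be a family of non-zero right artinian rings. For each $i$ and
$j$, let $\cN_{ij}$ be a class of $R_i$-$R_j$-bimodules with a distinguished
member $N_{ij}$. Assume the following.
\begin{enumerate}
\item[(i)] $R_i \in \cN_{ii}$. If $N \in \cN_{ij}$ and $N' \in \cN_{jl}$, then
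$N \ot_{R_j} N' \in \cN_{il}$.
\item[(ii)] Every member of $\cN_{ij}$ is a quotient of some $N_{ij}^n$.
\item[(iii)] $N_{ij}$ is flat over $R_i$ and finitely generated over $R_j$. For
each non-zero finitely generated $R_i$-module $V$, the $R_j$-module
$V \ot_{R_i} N_{ij}$ is faithful.
\item[(iv)] For some index $o$, there is a simple $R_o$-module $S$ such that
$\End(S)$ is commutative.
\end{enumerate}
Then
\[ k = \Bigl\{ (z_i) \in \prod_i Z(R_i) :
   z_i n = n z_j \text{ for all $i$, $j$, and } n \in N_{ij} \Bigr\} \]
is a field, $R_i \ot_k R_j^{\mathrm{op}}$ acts faithfully on $N_{ij}$, and
\[ \dim_k R_i \le [N_{io}:S]^2. \]
\end{theorem}

If the rings are fields and the bimodules are sums of separable composita, this
gives the Galois-theoretic theorem in \cite[\S4]{Kup}. Two other results are
close to it. Etingof \cite{Eti} proved finiteness over the center for weakly
Galois bimodules over a field, and for Galois bimodules over semisimple algebras
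that are finite over their centers. Eryashkin \cite{Ery} proved that if $H$ is a
finite-dimensional Hopf algebra, then an $H$-simple PI algebra is
finite-dimensional over its central invariants; see also
\cite[Corollary 6.7]{Skr}. The idea of proving finiteness by density is
classical, and appears in the Jacobson--Bourbaki correspondence and in
Kaplansky's theorem on primitive PI rings.

We use the density theorem in the following form \cite[Chapter II]{Jac}. Let
$\Lambda$ be a ring of endomorphisms, possibly without identity, of a non-zero
abelian group $E$. Suppose that $\Lambda x = E$ for every $x \ne 0$. Then
$\End_\Lambda(E)$ is a division ring. If $x_1,\dots,x_m$ are linearly
independent over it and $y_1,\dots,y_m$ are arbitrary, then some
$\lambda \in \Lambda$ takes each $x_t$ to $y_t$.

\begin{proof}
Let $E_i$ be an injective cogenerator of the category of all $R_i$-modules,
chosen to contain $R_i$ as a submodule, and let $E = \bigoplus_i E_i$. Given
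\[ N \in \cN_{ij}, \qquad n \in N, \qquad
   a \in \Hom_{R_j}(E_i \ot_{R_i} N,E_j), \]
define an additive operator $[a,n]$ on $E$ by
\[ [a,n](x) = a(x \ot n) \qquad (x \in E_i), \]
and by zero on the other summands. By (i), a product of two such operators is
either zero or
\[ [a',n'][a,n] = [a'(a \ot 1),n \ot n']. \]
So their finite sums form a ring $\Lambda$. Taking $N = R_i$, we see that
$\Lambda$ contains $\End_{R_i}(E_i)$, including the projection onto $E_i$, as
well as right multiplication on $E_i$ by each element of $R_i$. By (ii), each
operator $[a,n]$ is a sum of operators for which $N = N_{ij}$.

We first check that $\Lambda x = E$ for $x \ne 0$. We may assume that
$x \in E_i$. By flatness, $xR_i \ot N_{ij}$ is a submodule of $E_i \ot N_{ij}$.
It consists of the elements $x \ot n$, and it is faithful by (iii). Since $R_j$
is right artinian, there are finitely many elements $x \ot n_1,\dots,x \ot n_s$
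whose annihilators meet in zero. Thus
\[ r \mapsto (x \ot n_1 r,\dots,x \ot n_s r) \]
embeds $R_j$ in $(E_i \ot N_{ij})^s$. For any $y \in E_j$, the map
$r \mapsto yr$ extends along this embedding, because $E_j$ is injective. Hence
$y = \sum_t a_t(x \ot n_t)$ for suitable maps $a_t$, and $y \in \Lambda x$.

Next we show that $\End_\Lambda(E) = k$. An element $c$ of this ring preserves
each $E_i$ and commutes with $\End_{R_i}(E_i)$. Let $z_i = c(1)$, where
$1 \in R_i \subseteq E_i$. Every endomorphism of $E_i$ that kills $1$ kills
$z_i$. Since the maps $E_i/R_i \to E_i$ separate points, $z_i \in R_i$. Every
$x \in E_i$ has the form $a(1)$ with $a \in \End_{R_i}(E_i)$, so
\[ c(x) = a(z_i) = xz_i. \]
Since $c$ commutes with right multiplication, $z_i$ is central. If we apply the
equation $c[a,n] = [a,n]c$ to $1 \in E_i$, with $n \in N_{ij}$, we get
\[ a(1 \ot (nz_j - z_i n)) = 0. \]
The maps $a$ separate points, and $N_{ij} \to E_i \ot N_{ij}$ is injective by
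flatness. So $z_i n = nz_j$, that is, $(z_i) \in k$. Conversely, every element
of $k$ commutes with $\Lambda$. Hence the commutative ring $k$ is a division
ring, and so a field.

Now let $r_1,\dots,r_m \in R_i$ be linearly independent over $k$, with
$m \ge 1$. We have $[a,n](r_t) = \alpha(r_t n)$, where
$\alpha = a(1 \ot -)$. By density, the tuples
\begin{equation}
\label{e:tuples}
(\alpha(r_1 n),\dots,\alpha(r_m n)), \qquad
\alpha \in \Hom_{R_j}(N_{ij},E_j), \quad n \in N_{ij},
\end{equation}
generate $E_j^m$ as an abelian group. If $s_1,\dots,s_m \in R_j$ satisfy
$\sum_t r_t n s_t = 0$ for all $n \in N_{ij}$, it follows that
$\sum_t y_t s_t = 0$ for all $(y_t) \in E_j^m$. Then every $s_t$ is zero. This
proves that $R_i \ot_k R_j^{\mathrm{op}}$ acts faithfully.

It remains to bound $m$. Take $j = o$, and put
\[ N = N_{io}, \qquad \ell = [N:S], \qquad K = \End(S). \]
Let $J$ be a summand of $E_o$ which is an injective hull of $S$, and let
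$e \in R_o$ be an idempotent such that $eR_o$ is a projective cover of $S$. The
rings $\Gamma = \End(J)$ and $\Delta = eR_o e$ both surject onto $K$. Call the
kernels $\mathfrak{p}$ and $\mathfrak{q}$. The ideal $\mathfrak{q}$ is nilpotent
because $\rad R_o$ is. For the same reason the socle filtration of $J$ is
finite. Each element of $\mathfrak{p}$ lowers this filtration, so $\mathfrak{p}$
is nilpotent too. The $\Gamma$-$\Delta$-bimodule $Je$ contains $Se \ne 0$, and
therefore
\[ M = Je/(\mathfrak{p}Je + Je\,\mathfrak{q}) \]
is a non-zero module over $K \ot_\Z K$. By (iv), this ring is commutative.

Project the tuples \eqref{e:tuples} to $J^m$ and multiply them by $e$. We find
that the tuples with $\alpha \in \Hom(N,J)$ and $n \in Ne$ generate $(Je)^m$.
The functors $\Hom(-,J)$ and $(-)e$ are exact. They take $S$ to simple modules
over $\Gamma$ and $\Delta$ respectively, and they kill every other simple
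module. So $\Hom(N,J)$ has length $\ell$ as a left $\Gamma$-module, and $Ne$ has
length $\ell$ as a right $\Delta$-module. The tuple in \eqref{e:tuples} is
$\Gamma$-linear in $\alpha$ and $\Delta$-linear in $n$. Hence $M^m$ is generated
by $\ell^2$ elements over $K \ot_\Z K$. In particular $M$ is finitely generated,
so it surjects onto a residue field $F$ of that ring. Then $F^m$ is spanned over
$F$ by $\ell^2$ vectors, and $m \le \ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $i = (B,C)$, let $R_i = \End(P_{BC})$, and use Lemma~\ref{l:proj} to
identify $\cC_{BC}$ with the category of finitely generated $R_i$-modules. Let
$j = (A,D)$. If $U \in \cC_{AB}$ and $W \in \cC_{CD}$, then the right exact
functor $U \ot - \ot W$ is isomorphic to $- \ot_{R_i} N(U,W)$, where
\[ N(U,W) = \Hom(P_{AD},U \ot P_{BC} \ot W). \]
Let $\cN_{ij}$ consist of the bimodules isomorphic to these, and let
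$N_{ij} = N(P_{AB},P_{CD})$.

Condition (i) holds because the functors $U \ot - \ot W$ include the identities
and are closed under composition. Condition (ii) follows from right exactness.
The bimodule $N_{ij}$ is flat over $R_i$ because $P_{AB} \ot - \ot P_{CD}$ is
exact. The rest of (iii) follows from Lemmas \ref{l:proj} and \ref{l:spread},
since a subgenerator is a faithful module. Lemma~\ref{l:comm}, applied to a
simple quotient of any 1-identity, gives (iv).

An element of $\prod_i Z(R_i)$ is the same as a natural family of endomorphisms
$c_V$. The equation $z_i n = nz_j$ holds on $N_{ij}$ if and only if it holds on
every $N(U,W)$, and this is equation~\eqref{e:scalar}. So the field $k$ of
Theorem~\ref{th:rings} is the ring of scalars of $\cC$, and each $R_i$ is a
finite-dimensional $k$-algebra.
\end{proof}

\begin{remark}
Suppose that $\cC$ in Theorem~\ref{th:main} is monoidal and that $\End(I)$ is an
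algebraically closed field. By the Artin--Schreier theorem, either
$k = \End(I)$, or $k$ is real closed and has index 2. In positive characteristic
$\cC$ is thus always linear over $\End(I)$.
\end{remark}

\section{Inseparable extensions}
\label{s:insep}

Throughout this section, $\cC$ satisfies the conditions of
Theorem~\ref{th:rigid} and $k$ is its field of scalars. Let $K_A = \End(I_A)$,
and let $P_A$ be the projective cover of $I_A$. The first lemma is the usual
construction of Frobenius--Perron dimension \cite[Chapter 3]{EGNO}, adapted to
several objects. We write $\len$ for length.

\begin{lemma}
\label{l:fp}
There is a real function $d$ on 1-morphisms which is additive on short exact
sequences, positive on non-zero 1-morphisms, and multiplicative. For
$V \in \cC_{AA}$,
\[ d(V) = \lim_{n \to \infty} \len(V^{\ot n})^{1/n}. \]
\end{lemma}

\begin{proof}
Fix an object $O$, and let $T$ be the sum of the simple objects of $\cC_{OO}$.
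If $S,S' \in \cC_{AO}$ are simple, then $S'$ is a quotient of
$S \ot ({}^*S \ot S')$, so it is a composition factor of $S \ot T$. Thus right
multiplication by $T$ has a strictly positive matrix on the Grothendieck group
of $\cC_{AO}$. Up to scale it has a unique non-negative eigenvector $v_A$. If
$V \in \cC_{AB}$ is non-zero, then $[V]v_B$ is such an eigenvector, so we can
define $d$ by $[V]v_B = d(V)v_A$. The limit formula holds because the ratio of
$d$ to length on $\cC_{AA}$ lies between two positive constants.
\end{proof}

By definition, $d_A = d(P_A)$. The 2-category $k_s \ot \cC$ is obtained by
tensoring each space of 2-morphisms with $k_s$ over $k$ and then splitting
idempotents.

\begin{lemma}
\label{l:base}
The 2-category $k_s \ot \cC$ unfolds to a 2-category which satisfies the
conditions of Theorem~\ref{th:rigid} and has scalars $k_s$. If $A'$ is one of
the objects into which $A$ unfolds, then $d_{A'} \le d_A$.
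\end{lemma}

\begin{proof}
Let $R$ be a finite-dimensional $k$-algebra. A finite-dimensional
$(k_s \ot R)$-module comes from an $(f \ot R)$-module $M$, for some finite
separable extension $f/k$, and $M$ is a summand of $f \ot_k M$. It follows that
$k_s \ot \cC$ is abelian and finite over $k_s$. It is rigid because duals pass
to summands. Separable extensions preserve semisimple modules, so the
1-identities are semisimple and we can unfold.

The equations that define scalars are $k$-linear. By expanding in a $k$-basis of
$k_s$, we see that the new ring of scalars is $k_s$. It has no non-trivial
idempotents, so the unfolded 2-category is connected. Finally, $P_{A'}$ is a
summand of $k_s \ot P_A$, and extension of scalars multiplies lengths in
$\cC_{AA}$ by a bounded factor. The limit formula gives $d_{A'} \le d_A$.
\end{proof}

For the next two lemmas we assume that $k$ is separably closed. Every
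finite-dimensional division algebra over $k$ is then a purely inseparable field
extension.

\begin{lemma}
\label{l:unit}
$[K_A:k] \le d_A$.
\end{lemma}

\begin{proof}
The ring $K_A \ot_k K_A$ acts naturally on each $V \in \cC_{AA}$, with $y \ot x$
acting by $y \ot 1_V \ot x$. Its action on $P = P_{AA}$ is faithful. Indeed, if
$\sum_t y_t \ot x_t$ acts on $P$ by zero, then
\[ \sum_t (x_t \ot 1_P)\, n\, (y_t \ot 1_P) = 0 \]
for every $n$ in the $\End(P)$-bimodule $N(P,P) = \Hom(P,P \ot P \ot P)$. Since
$K_A$ embeds in $\End(P)$, the faithfulness in Theorem~\ref{th:rings} shows that
$\sum_t y_t \ot x_t = 0$.

If $S \in \cC_{AA}$ is simple, then the left and right actions of $K_A$ on $S$
agree, because a purely inseparable extension of $k$ has at most one
$k$-embedding in the field $\End(S)$. So an element of $K_A \ot_k K_A$ that
kills $P_A$ also kills $P_A \ot S$. This object is projective and maps onto $S$,
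so the element kills every indecomposable projective object. Hence
$K_A \ot_k K_A$ embeds in $\End(P_A)$, and
\[ [K_A:k]^2 \le \dim_k \End(P_A) = [P_A:I_A]\,[K_A:k] \le d_A\,[K_A:k].
   \qedhere \]
\end{proof}

The middle step of the next proof is an instance of the principle that simple
algebras in finite tensor categories are exact \cite{CSZ}. Since our ground
field may be imperfect, we argue directly. The method is the one that Etingof
and Ostrik \cite{EO} used to show that surjective tensor functors preserve
projective objects; compare also \cite[Lemma 3.11]{CH}.

\begin{lemma}
\label{l:simple}
If $V \in \cC_{AB}$ is simple, then $[\End(V):K_B] \le d_A$.
\end{lemma}

\begin{proof}
Put $L = \End(V)$ and $K = K_B$. By an \emph{$L$-object} we mean an object of
$\cC_{AB}$ or $\cC_{BB}$ with an action of $L$ that extends the right action of
$K$. For example, $V$ is one. In either case the $L$-objects form an abelian
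category of finite length. Composition on the left with a 1-morphism preserves
projective $L$-objects, because it has an exact right adjoint. The functor
$X \mapsto X_L = X \ot_K L$ is left adjoint to the forgetful functor, so it
preserves projective objects. It is also right adjoint, since
$L \cong \Hom_K(L,K)$.

Let $Y \in \cC_{AB}$ be a non-zero $L$-object. The evaluation map gives a
non-zero $L$-linear map $Y^* \ot Y \to (I_B)_L$. The target is a simple
$L$-object, so this map is onto. Hence, if $U_Y = P_{AB} \ot Y^*$, then
$U_Y \ot Y$ has the non-zero projective summand $(P_{AB})_L$.

We claim that the $L$-object $P_A \ot V$ is projective. For an $L$-object $Y$,
let $\nu(Y)$ be the sum of the values of $d$ on the non-projective terms in a
decomposition of $Y$ into indecomposable $L$-objects. Choose an indecomposable
projective $Q \in \cC_{AA}$ that minimizes $\nu(Q \ot V)/d(Q)$. For every
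$U \in \cC_{AA}$ the object $U \ot Q$ is projective, so minimality gives
\[ \nu(U \ot Q \ot V) \ge d(U)\,\nu(Q \ot V). \]
Let $Y$ be the non-projective part of $Q \ot V$. If $Y \ne 0$, then for
$U = U_Y$ we have instead
\[ \nu(U \ot Q \ot V) = \nu(U \ot Y) < d(U)\,d(Y) = d(U)\,\nu(Q \ot V). \]
So $Q \ot V$ is projective. Since $Q^* \ot Q$ is projective and maps onto $I_A$,
it has $P_A$ as a summand. The claim follows.

Consequently the epimorphism $P_A \ot V \to V$ lifts along the action map
$V_L \to V$. The functor $\Hom(V,-)$ identifies the $L$-subobjects of $V_L$ with
the ideals of $L \ot_K L$. This ring is local, because $L/K$ is purely
inseparable. So every proper $L$-subobject lies in the kernel of $V_L \to V$,
and the lift $P_A \ot V \to V_L$ is onto. Applying $d$, we obtain
$[L:K]\,d(V) \le d_A\,d(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
Lemma~\ref{l:base} gives the first assertion and reduces the others to the case
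$k = k_s$. Then
\[ [\End(V):k] = [\End(V):K_B]\,[K_B:k]. \]
By Lemmas \ref{l:simple} and \ref{l:unit}, the two factors are at most $d_A$ and
$d_B$. Lemma~\ref{l:unit} also gives the bound for 1-identities. Each factor is
$1$ in characteristic zero and a power of $p$ in characteristic $p$, which
proves the last assertion.
\end{proof}

\begin{example}
Let $k = \F_p(x,y)$, $K_A = k(x^{1/p^a})$, and $K_B = k(y^{1/p^b})$. Let $\cC$
have objects $A$ and $B$, and let its 1-morphisms be the finite-dimensional
bimodules over these two $k$-algebras. Its field of scalars is $k$. The
projective cover $P_A = K_A \ot_k K_A$ has $p^a$ composition factors, all equal
to $I_A$. So $d_A = p^a$, and likewise $d_B = p^b$. The simple 1-morphism
$K_A \ot_k K_B$ is a purely inseparable field extension of degree $d_A d_B$.
Thus both bounds in Theorem~\ref{th:split} are attained. When $a = b = 1$, the
characteristic equals $\max(d_A,d_B)$.
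\end{example}

\section{Derivations}
\label{s:deriv}

We return to the category $\cB_K$ from the introduction. It turns out to account
for every field over which the bound on Loewy length is needed for linearity.

\begin{theorem}
\label{th:deriv}
The following conditions on a field $K$ are equivalent.
\begin{enumerate}
\item[(a)] $K$ has no non-zero derivations. That is, it is algebraic over $\Q$,
or it is perfect of positive characteristic.
\item[(b)] Let $\cC$ be any rigid abelian monoidal category with objects of
finite length, finitely many simple objects, and a simple identity with
$\End(I) = K$. Then $\cC$ is linear over some field, with finite-dimensional
$\Hom$ spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $\cC$ be as in (b). A basis of $\Hom(X,I)$ over $K$ defines
an epimorphism from $X$ to a sum of copies of $I$. In particular this space is
finite-dimensional. The isomorphisms
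\[ \Hom(V \ot {}^*W,I) \cong \Hom(V,W) \cong \Hom(W^* \ot V,I) \]
then show that $\Hom(V,W)$ is finite-dimensional for both the left and the right
action of $K$. So it suffices to show that the scalars have finite index in $K$.

Let $B_V$ be the image of $K \ot_\Z K$ in $\End(V)$. It is a finite-dimensional
commutative algebra over the left copy of $K$. By (a), its module of K\"ahler
differentials vanishes, so it is reduced. Let $T$ be the sum of the simple
objects, and put $B = B_T$. An element of $K \ot_\Z K$ that kills $T$ is
nilpotent on every $V$, and hence kills $V$. Thus every $B_V$ is a quotient of
$B$.

As in \cite[\S3]{Kup}, the map $\End(T) \ot_K \End(T) \to \End(T \ot T)$ is
injective. To see this without semisimplicity, choose a right basis of the first
factor and a left basis of the second. They define epimorphisms
$T^* \ot T \to I^a$ and $T \ot {}^*T \to I^b$. The tensor product of these is an
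epimorphism onto $I^{ab}$, so the $ab$ products of basis elements are
independent. It follows that the outer action of $K \ot_\Z K$ on $B \ot_K B$
factors through $B_{T \ot T}$, and hence through $B$.

The finitely generated $B$-modules, viewed as $K$-bimodules, are therefore
closed under $\ot_K$. They include $K = B_I$. Theorem~\ref{th:rings} applies to
this class, with the single ring $K$ and the distinguished bimodule $B$. It
gives a subfield $k$ of finite index whose two actions agree in $B$. They then
agree in every $B_V$, so $k$ consists of scalars.

Conversely, let $D$ be a derivation of $K$ with $D(x) \ne 0$. Every field is
formally smooth over its prime field \cite[\S26]{Mat}, so there is a ring
homomorphism $\phi:K \to K[[t]]$ with $\phi(y) \equiv y + D(y)t \pmod{t^2}$. The
category $\cB_K$ satisfies the hypotheses in (b). (It is rigid because the left
and right linear duals of bimodules are exact and fix $K$.) It contains each
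$K[t]/(t^n)$, with the right action given by $\phi$. Hence $\phi$ fixes every
scalar. The non-constant power series $\phi(x)$ is transcendental over $K$, so
$x$ is transcendental over the scalars. Thus (b) fails.
\end{proof}

\section{Questions}
\label{s:questions}

Our example of the need for a chain condition in Theorem~\ref{th:main} is not
rigid. We have not been able to decide whether a rigid example exists.

\begin{question}
Can a rigid abelian monoidal category with simple identity have a universal
object?
\end{question}

If not, then by Theorem~\ref{th:rigid} the existence of a subgenerator alone
would make such a category finite over a field. A universal object $U$ would
have both $U \oplus U$ and $U \ot U$ as subquotients, so the category could have
no non-zero additive function with finite non-negative values.

Theorem~\ref{th:rings} does not refer to the dimension of the category that
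supplies its bimodules, which suggests a second problem.

\begin{question}
Which finiteness conditions force a weak $n$-category, whose categories of
$(n-1)$-morphisms are abelian, to be finite over a field?
\end{question}

\end{document}
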